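\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Te}{T_{\mathrm{eff}}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\title{Globally Optimal Designs for N-of-1 Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an N-of-1 trial with a linear impulse response of order $K$, Guo and Liang (2026) found the best design within two parametric classes, random-switch and cycle-switch designs. We study the same problem over all designs, including adaptive ones. The optimal large-sample risk is the value of a finite convex program. A random-switch design attains it only when the weights of the estimand are geometric, and computing it exactly is NP-hard. Nevertheless, a mixture of cycle-switch designs with real block lengths, obtained from a small semidefinite relaxation, is within a factor $\pi^2/8$ of optimal for every estimand, and $\pi^2/8$ is the exact worst-case gap of the relaxation. For the cumulative effect of the first $m$ lags, we construct an explicit design that is exactly optimal in the worst case over $K$. Its normalized variance is the square of a Landau constant and grows like $\pi^{-2}\log^2m$. The best random-switch and cycle-switch designs have variances of order $\sqrt m$ and $K$.
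\end{abstract}

{\small\textbf{\textit{Keywords---}} causal inference, experimental design, Landau constants, switchback experiments, time series.}

\tableofcontents

\section{Introduction}\label{sec:intro}

An N-of-1 trial assigns one unit to treatment or control at each of $T$ time points. When effects carry over, the precision of the trial depends on the temporal pattern of the assignments $Z_1,\dots,Z_T\in\{0,1\}$. \citet{GL} studied the choice of this pattern in the impulse-response model
\begin{equation}\label{eq:model}
Y_t=\alpha+\sum_{k=1}^K\beta_kZ_{t-k+1}+\epsilon_t,\qquad \epsilon_t\overset{\mathrm{iid}}{\sim}\mathcal N(0,\sigma^2),\qquad t=K,\dots,T,
\end{equation}
with target $\tau_w=w^\top\beta$. They posed the problem over time-inhomogeneous Markov chains and solved it in two subclasses. A \emph{random-switch} design is a stationary two-state chain with switching probabilities $(\rho,\gamma)$. A \emph{cycle-switch} design changes arm every $l$ periods. Their results leave open whether an optimum in either subclass is close to optimal overall.

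We remove the restriction on the design class. The best possible mean squared error is $(4\sigma^2/T)(V(w)+o(1))$, where $V(w)$ is the minimum of a convex function over a polytope (Theorem~\ref{thm:all}). Our main results describe $V(w)$ and the designs that attain it.

\begin{enumerate}
\item \textbf{Optimal design theory for general estimands (Section~\ref{sec:general}).} A random-switch design is globally optimal only if $w_i\propto q^{|i-k|}$ for some $q$ and $k$. For general $w$, evaluating $V(w)$ is NP-hard. However, a semidefinite program with $K\times K$ Toeplitz variable yields a design whose variance is at most $\pi^2/8\approx1.234$ times the optimum. This constant is exactly the worst-case cost of requiring the treatment to be binary.
\item \textbf{Optimal design theory for cumulative effects (Section~\ref{sec:cum}).} For $\beta_1+\dots+\beta_m$, we prove that
\begin{equation}\label{eq:G}
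\sup_{K\ge m}V=\lim_{K\to\infty}V=G_m^2,\qquad G_m=\sum_{i=0}^{m-1}a_i^2,\qquad a_i=4^{-i}\binom{2i}{i}.
\end{equation}
One explicit design achieves at most $G_m^2$ for all $K$ simultaneously. For every finite $K$, we determine $\sqrt V$ up to an additive constant.
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
 & Bernoulli & best cycle-switch & best random-switch & this paper\\
\midrule
$1<m<K$ & $m$ & $\approx(K+2\sqrt{K-1})/4$ & $(1+\sqrt{4m-3})/2$ & $\le G_m^2$\\
$m=10,\ K=20$ & $10$ & $7.19$ & $3.54$ & $\le3.21$\\
$m=100,\ K=200$ & $100$ & $57.1$ & $10.5$ & $\le6.41$\\
$m=1000,\ K=2000$ & $1000$ & $522$ & $32.1$ & $\le10.7$\\
\bottomrule
\end{tabular}
\caption{Large-$T$ variance for $\beta_1+\dots+\beta_m$, in units of $4\sigma^2/T$. The entries are evaluated from the formulas in Section~\ref{sec:cum}.}\label{tab}
\end{table}

\subsection{Related Work}

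The closest work is \citet{GL}. \citet{NN} obtain the optimal persistence within the first-order Markov class and adapt it to calibrated error covariances. They do not claim optimality outside that class. \citet{BSZ} and \citet{Hu} optimize regular and random-duration switchbacks for the Horvitz--Thompson estimator of the global treatment effect. Their criterion is a worst case over potential outcomes, so their results are not comparable with ours. In functional imaging, \citet{CK} study optimal binary sequences for estimating an entire response curve.

Model~\eqref{eq:model} is also standard in system identification. For real inputs of bounded power, input design there reduces to the choice of a spectrum \citep{GP}. For inputs of bounded amplitude, \citet{Man} combined a semidefinite relaxation with randomized rounding in the manner of \citet{Nes}, and obtained the efficiency $2/\pi$ in a more general time-domain setting. For the present problem, Theorem~\ref{thm:round} raises $2/\pi$ to $8/\pi^2$ and shows that no larger constant is possible.

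The description of binary autocorrelations by periodic sequences is due to \citet{MC}; see also \citet{Zam}. \citet{VRH} and \citet{DGS} used the underlying de Bruijn graph for input design. Proposition~\ref{prop:poly} and the idea of optimizing over that polytope are therefore known. Theorem~\ref{thm:all} supplies the finite-sample and adaptive bounds that we need, by standard arguments. The duality in Lemma~\ref{lem:dual} is of the type introduced by \citet{Elf}.

The numbers $G_m$ come from \citet{Lan}, who showed that $G_m$ is the largest sum of the first $m$ Taylor coefficients of an analytic function bounded by one in the unit disc. We use his square-root factorization and his extremal function. The same factorization is used for private counting \citep{FHU}. Landau's argument identifies the ideal spectrum for real-valued inputs. The new step is to show that a \emph{binary} process has exactly this spectrum. We do so by applying the classical M\"obius inversion for dilated waveforms and proving that the resulting weights are nonnegative.

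\section{Parametrization of the Design Space}\label{sec:param}

Throughout, $K\ge2$. Write $S_t=2Z_t-1$ and $x_t=(S_t,\dots,S_{t-K+1})^\top$. A \emph{design} is any rule that draws $Z_t$ from a distribution determined by the earlier assignments and outcomes. We will see that only the following second moments matter.

\begin{definition}
Let $\cR_K$ be the set of matrices $\E\,x_0x_0^\top=(\E S_0S_{i-j})_{i,j\le K}$, where $(S_t)_{t\in\Z}$ ranges over stationary $\{\pm1\}$-valued processes. Let $\cT_K\supset\cR_K$ be the set of real symmetric positive semidefinite Toeplitz matrices of order $K$ with unit diagonal.
\end{definition}

A periodic sign sequence $s$ becomes stationary after a uniformly random shift. We denote the resulting matrix by $R(s)$. A distribution on $\{\pm1\}^K$ is \emph{balanced} if its first $K-1$ coordinates and its last $K-1$ coordinates have the same law.

\begin{proposition}[\citealp{MC,Zam}]\label{prop:poly}
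$\cR_K$ is the polytope of matrices $\sum_xp(x)xx^\top$ with $p$ balanced. Each of its elements is a convex combination of at most $K$ matrices $R(s)$, with periods at most $2^{K-1}$.
\end{proposition}

\begin{example}[Random-switch designs]
The chain with $\rho=\gamma$ gives $\Sigma_K(q)=(q^{|i-j|})\in\cR_K$, where $q=1-\rho-\gamma$. The case $q=0$ is Bernoulli randomization and gives the identity matrix $I$.
\end{example}

\begin{example}[Mixed cycle-switch designs]\label{ex:mixed}
Draw a frequency $\Theta$ from a distribution $\nu$ on $[0,\pi]$ and an independent phase $\Phi$ uniformly from $[0,2\pi)$. Set $S_t=\sgn\cos(\Theta t+\Phi)$. The frequency $\pi/l$ gives a randomly shifted cycle-switch design with block length $l$, and here $l$ need not be an integer. By Parseval's identity for the square wave,
\begin{equation}\label{eq:square}
\E S_0S_d=\frac{8}{\pi^2}\sum_{j\ge1\text{ odd}}\frac1{j^2}\int\cos(jd\theta)\,\nu(d\theta).
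\end{equation}
We write $R_\nu\in\cR_K$ for the corresponding matrix.
\end{example}

\section{Estimand, Estimator, and Design Objective}\label{sec:obj}

\subsection{Estimand and Estimator}

Let $\Te=T-K+1$, let $\bar x$ be the mean of $x_K,\dots,x_T$, and let
\[
\Sigma=\frac1{4\Te}\sum_{t=K}^T(x_t-\bar x)(x_t-\bar x)^\top .
\]
For a fixed path, the ordinary least squares (OLS) estimator of $\tau_w$ is unbiased with variance $\sigma^2w^\top(\Te\Sigma)^{-1}w$. The objective of \citet{GL} is $w^\top(\E\Sigma)^{-1}w$. For any positive semidefinite $R$, we interpret
\begin{equation}\label{eq:inv}
w^\top R^{-1}w=\sup_{h\in\R^K}\bigl(2w^\top h-h^\top Rh\bigr).
\end{equation}
This is infinite exactly when $w\notin\operatorname{Im}R$, as in their convention. As a function of $R$, it is convex, lower semicontinuous, and decreasing in the semidefinite order.

\subsection{Design Objective and Optimization}

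\begin{definition}
For a nonempty bounded set $\cW\subset\R^K$, define
\[
V(\cW)=\min_{R\in\cR_K}\sup_{w\in\cW}w^\top R^{-1}w,\qquad
V^\circ(\cW)=\min_{R\in\cT_K}\sup_{w\in\cW}w^\top R^{-1}w .
\]
We write $V(w)$ for $V(\{w\})$, and $V_K$ when $K$ varies.
\end{definition}

The relaxation $V^\circ$ replaces binary treatments by real inputs of the same power. The next result shows that $V$ is the optimum over all designs. All proofs are in the Appendix.

\begin{theorem}\label{thm:all}
Let $T\ge K$ and $\Delta=\min\{K(2^K+2K),\,4KT^{2/3}\}$.
\begin{enumerate}
\item[(a)] For every design, adaptive or not, and all estimators $(\widehat\tau_w)_{w\in\cW}$,
\[
\sup_{w\in\cW}\sup_{\alpha,\beta}\E(\widehat\tau_w-\tau_w)^2\ge\frac{4\sigma^2V(\cW)}{T},
\qquad
\sup_{w\in\cW}w^\top(\E\Sigma)^{-1}w\ge\frac{4\Te}{T}V(\cW).
\]
\item[(b)] If $T>\Delta$, then for every $R\in\cR_K$ some deterministic path satisfies $4\Te\Sigma\succeq(T-\Delta)R$. In particular, one path has OLS variance at most $4\sigma^2V(\cW)/(T-\Delta)$ for all $w\in\cW$.
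\end{enumerate}
\end{theorem}

A deterministic path is a time-inhomogeneous Markov chain. Hence $4V(\cW)$ is also the limiting value of the general Markovian problem of \citet{GL}. The upper and lower bounds match whenever $T/K^3\to\infty$, so $K$ may grow with $T$. In view of (b), we identify a design with its matrix $R$ and call $w^\top R^{-1}w$ its \emph{loss}.

\begin{lemma}\label{lem:dual}
Let $N(h)=\max_{R\in\cR_K}(h^\top Rh)^{1/2}$.
\begin{enumerate}
\item[(a)] $\sqrt{V(w)}=\max_{h\ne0}w^\top h/N(h)$, so $\sqrt V$ is a norm. Also, $N(h)\le\max_\theta|\sum_kh_ke^{\ii k\theta}|$.
\item[(b)] $V(w)\ge w_k^2$ for each $k$, with equality if and only if $w=w_kRe_k$ for some $R\in\cR_K$.
\end{enumerate}
\end{lemma}

For example, (b) gives $V=1$ for a lag-specific effect $w=e_k$, with $R=I$. It also gives $V=1$ for the full cumulative effect $w=\mathbf 1$, with $R=\mathbf 1\mathbf 1^\top$, which corresponds to a single switch halfway through the trial.

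\section{Optimal Design Theory for General Estimands}\label{sec:general}

\subsection{Targeted Design Optimization}

We first ask when the optimal random-switch design is optimal overall. For $(\rho,\gamma)\in(0,1)^2$, put $p=\rho/(\rho+\gamma)$ and $q=1-\rho-\gamma$. \citet[Appendix~B]{GL} show that $\E\Sigma\to p(1-p)\Sigma_K(q)$. The loss of this design is therefore $w^\top\Sigma_K(q)^{-1}w/\{4p(1-p)\}$.

\begin{theorem}\label{thm:markov}
Let $w\ne0$ and $(\rho,\gamma)\in(0,1)^2$. The random-switch design has loss $V(w)$ if and only if $\rho=\gamma$ and $w$ is a multiple of $(q^{|i-k|})_{i=1}^K$ for some $k\in\{1,\dots,K\}$, where $0^0=1$.
\end{theorem}

Thus random-switch designs are globally optimal for lag-specific and geometrically discounted effects. For $K\ge3$, each of them can be strictly improved for all $w$ outside a fixed set of measure zero. The next result explains why we do not give a formula for every $w$.

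\begin{theorem}\label{thm:hard}
Given a rational vector $w\in\R^K$ with $w_1=1$, it is NP-hard to decide whether $V(w)=1$. Equivalently, it is NP-hard to decide whether a given list $r_1,\dots,r_{K-1}$ is the autocorrelation sequence $(\E S_0S_d)_{1\le d<K}$ of a stationary sign process.
\end{theorem}

\subsection{Robust Design Optimization}

The problem can still be solved up to a small constant factor, for one estimand or for many. For finite $\cW$, the relaxation is the semidefinite program
\[
V^\circ(\cW)=\min\Bigl\{v:\ R\in\cT_K,\ \begin{pmatrix}R&w\\w^\top&v\end{pmatrix}\succeq0\ \text{ for all }w\in\cW\Bigr\},
\]
which has $K$ scalar unknowns. By the Carath\'eodory--Toeplitz theorem, every $R\in\cT_K$ has a \emph{spectral measure}: a distribution $\nu$ on $[0,\pi]$, which may be taken to have finite support, such that $R_{ij}=\int\cos((i-j)\theta)\,\nu(d\theta)$. We use this $\nu$ as the frequency distribution in Example~\ref{ex:mixed}.

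\begin{theorem}\label{thm:round}
If $R\in\cT_K$ has spectral measure $\nu$, then $R_\nu\succeq(8/\pi^2)R$. Hence, if $R$ solves the relaxation,
\[
V^\circ(\cW)\le V(\cW)\le\sup_{w\in\cW}w^\top R_\nu^{-1}w\le\frac{\pi^2}{8}V^\circ(\cW).
\]
The constant is sharp, even for a single estimand: $\sup_K\sup_{w\ne0}V(w)/V^\circ(w)=\pi^2/8$.
\end{theorem}

Mixed cycle-switch designs therefore have efficiency above $81\%$ for every class of estimands. No other way of turning the relaxation into a binary design has a better guarantee relative to $V^\circ$.

\begin{remark}[Implementation]
A single draw of $\Theta$ does not produce a Gram matrix close to $R_\nu/4$. The frequency and phase should be redrawn on successive long segments of the trial. The proof of Theorem~\ref{thm:all}(b) does this.
\end{remark}

\section{Optimal Design Theory for Cumulative Effects}\label{sec:cum}

Let $w^{(m)}=e_1+\dots+e_m$ for $m\le K$. For $1<m<K$, \citet[Section~5.1]{GL} show that a cycle-switch design needs $l\ge K$ and then has loss
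\[
\frac14\Bigl(l+\frac{l}{l-K+1}\Bigr)\ge\frac{K+2\sqrt{K-1}}4 .
\]
For random-switch designs with $m<K$, the tridiagonal inverse of $\Sigma_K(q)$ gives
\[
w^{(m)\top}\Sigma_K(q)^{-1}w^{(m)}=\frac{1+(m-1)(1-q)^2}{1-q^2}
=\frac12+\frac14\Bigl((4m-3)\frac{1-q}{1+q}+\frac{1+q}{1-q}\Bigr),
\]
whose minimum over $q$ is $(1+\sqrt{4m-3})/2$. Both classes work at a single time scale. The design below spreads its effort over all scales up to $m$.

With $a_i$ and $G_m$ as in \eqref{eq:G}, put
\[
P_m(z)=\sum_{i=0}^{m-1}a_iz^i,\qquad |P_m(e^{\ii\theta})|^2=\sum_{d\in\Z}c_de^{\ii d\theta}.
\]
Thus $P_m$ is a partial sum of $(1-z)^{-1/2}$, $c_0=G_m$, and $c_d=0$ for $|d|\ge m$. Let $\mu$ be the M\"obius function.

\begin{definition}[Landau design]\label{def:landau}
The Landau design of order $m$ is the mixed cycle-switch design whose frequency has density $\pi g_m(\theta)/(8G_m)$ on $[0,\pi]$, where
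\[
g_m(\theta)=\sum_{|d|<m}\Bigl(\sum_{j\ge1\text{ odd}}\frac{\mu(j)}{j^2}\,c_{jd}\Bigr)\cos(d\theta).
\]
\end{definition}

The definition makes sense only if $g_m\ge0$. This is the main technical result of the paper.

\begin{theorem}\label{thm:exist}
For every $m\ge1$, the function $\pi g_m/(8G_m)$ is a probability density on $[0,\pi]$. The Landau design satisfies $\E S_0S_d=c_d/G_m$ for all $d$.
\end{theorem}

\subsection{Targeted Design Optimization}

\begin{theorem}\label{thm:cum}
Let $1\le m\le K$.
\begin{enumerate}
\item[(a)] For every $k\le m$, the Landau design of order $m$ has loss at most $G_kG_m$ for $w^{(k)}$.
\item[(b)] We have
\[
\Bigl(1-\frac{2m}{K}\Bigr)G_m\le\sqrt{V_K(w^{(m)})}\le G_m .
\]
In particular, $\sup_KV_K(w^{(m)})=\lim_{K\to\infty}V_K(w^{(m)})=G_m^2$.
\item[(c)] If $m<K$ and $n=\min\{m,K-m\}$, then
\[
\frac1\pi\log n\le\sqrt{V_K(w^{(m)})}\le\frac1\pi\log n+2.1 .
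\]
\end{enumerate}
\end{theorem}

The Landau design does not depend on $K$. By (b), its worst-case loss over $K$ cannot be improved, even by an adaptive design tailored to each $K$. The proof of the lower bound in (b) applies to $V^\circ$ as well. So for cumulative effects with long carryover, the binary constraint costs nothing.

\subsection{Robust Design Optimization}

An experimenter often reports the cumulative effect at every horizon up to $m$. The corresponding class is $\cW_m=\{w^{(1)},\dots,w^{(m)}\}$, which \citet[Section~6.1]{GL} study numerically for $m=K$.

\begin{corollary}\label{cor:robust}
The Landau design of order $m$ has loss at most $G_m^2$ on all of $\cW_m$, and $\sup_KV_K(\cW_m)=G_m^2$. For all $2\le m\le K$,
\[
\frac1\pi\log\lfloor m/2\rfloor\le\sqrt{V_K(\cW_m)}\le\frac1\pi\log m+1.1 .
\]
\end{corollary}

The whole cumulative response curve therefore has optimal loss $(1+o(1))\pi^{-2}\log^2K$. Random-switch designs lose a factor of order at least $\sqrt K/\log^2K$, and cycle-switch designs a factor of order at least $K/\log^2K$.

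\section{Conclusions}

Random-switch and cycle-switch designs can both be far from optimal, but mixtures of cycle-switch designs with real block lengths are always within a factor $\pi^2/8$. For cumulative effects, an explicit mixture is exactly optimal in the worst case over the carryover length. All of these guarantees rely on Model~\eqref{eq:model}, and we have not studied misspecification. We also do not have a closed form for $V_K(w^{(m)})$ at finite $K$, and we do not know whether a polynomial-time method based on another relaxation can beat $\pi^2/8$.

\appendix

\section{Proofs of Sections \ref{sec:param} and \ref{sec:obj}}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For a stationary process, the law of $x_0$ is balanced. Conversely, view a word of length $K$ as a directed edge from its last $K-1$ letters to its first $K-1$ letters. A balanced law is a circulation on this graph, so it is a mixture of uniform laws on simple cycles. Each cycle has length at most $2^{K-1}$ and lists the windows of a periodic sequence. The corresponding mixture of randomly shifted sequences is stationary. Since $\cR_K$ lies in an affine space of dimension $K-1$, Carath\'eodory's theorem reduces the number of terms to $K$.
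\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) Extend the realized path to a sequence $s$ of period $T$. Then
\begin{equation}\label{eq:wrap}
4\Te\Sigma\preceq\sum_{t=K}^Tx_tx_t^\top\preceq T\,R(s).
\end{equation}
Since $\E R(s)\in\cR_K$, the second claim follows.

For the first claim, take the prior $\beta\sim\mathcal N(0,\kappa I)$ and set $\alpha=-\frac12\sum_k\beta_k$, so that $Y_t=\frac12\beta^\top x_t+\epsilon_t$. The assignment probabilities enter the likelihood through a factor free of $\beta$. The posterior is therefore Gaussian with precision $\Lambda=\kappa^{-1}I+(4\sigma^2)^{-1}\sum_tx_tx_t^\top$. The Bayes risk of any $\widehat\tau_w$ is at least $\E\,w^\top\Lambda^{-1}w$. By \eqref{eq:wrap} and Jensen's inequality,
\[
\sup_{\alpha,\beta}\E(\widehat\tau_w-\tau_w)^2\ge w^\top\Bigl(\kappa^{-1}I+\frac{T}{4\sigma^2}R_\kappa\Bigr)^{-1}w,
\]
where $R_\kappa\in\cR_K$ is the mean of $R(s)$ under the prior and the design. Let $\kappa\to\infty$ along a sequence on which $R_\kappa$ converges to some $R\in\cR_K$. Lower semicontinuity gives the bound $(4\sigma^2/T)w^\top R^{-1}w$ for each $w$. Now take the supremum over $\cW$.

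(b) If a set $A\subset\{K,\dots,T\}$ satisfies $\sum_{t\in A}x_t=0$, then for all $h$,
\begin{equation}\label{eq:subset}
4\Te\,h^\top\Sigma h=\min_{c\in\R}\sum_{t=K}^T(h^\top x_t-c)^2\ge\sum_{t\in A}(h^\top x_t)^2 .
\end{equation}
We build the path from segments, follow each segment by its negative, and pad arbitrarily to length $T$. The windows that lie inside a single segment then form such a set $A$.

Suppose first that $\Delta=K(2^K+2K)$. Write $R=\sum_{i\le K}\lambda_iR(s^i)$ with periods $p_i\le2^{K-1}$, and let $n_i=\lceil\lambda_i(T-\Delta)/(2p_i)\rceil$. Take a segment of $s^i$ of length $n_ip_i+K-1$. The total length, including negatives, is at most $T-\Delta+\sum_i(2p_i+2K)\le T$. By \eqref{eq:subset}, $4\Te\Sigma\succeq\sum_i2n_ip_iR(s^i)\succeq(T-\Delta)R$.

Otherwise $\Delta=\eta T$ with $\eta=4KT^{-1/3}<1$. Put $n=\lceil9K^2/\eta^2\rceil$ and $B=\lfloor T/(2n)\rfloor-K+1$. Then $2nK\le20K^3/\eta^2\le\eta T/3$, so $2nB\ge(1-\eta/3)T$. Draw $n$ independent segments of length $B+K-1$ from a stationary process with matrix $R'=(1-\eta/3)R+(\eta/3)I\in\cR_K$. Let $\widehat R$ be the average of $xx^\top$ over their $nB$ windows. Each entry of $\widehat R$ is an average of $n$ independent variables in $[-1,1]$, so $\E\|\widehat R-R'\|_F^2\le K^2/n\le\eta^2/9$. Some realization therefore has $\widehat R\succeq(1-\eta/3)R$. For that realization, \eqref{eq:subset} gives $4\Te\Sigma\succeq2nB\widehat R\succeq(1-\eta)TR$.
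\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
(a) The expression in \eqref{eq:inv} is affine in $R$ and concave in $h$, and $\cR_K$ is compact and convex. The minimax theorem gives $V(w)=\sup_h\{2w^\top h-N(h)^2\}$. Optimizing over the scale of $h$ gives the formula. The function $N$ is a maximum of seminorms and $I\in\cR_K$, so $N$ is a norm and $\sqrt V$ is its dual. If $R$ has spectral measure $\nu$, then $h^\top Rh=\int|\sum_kh_ke^{\ii k\theta}|^2\nu(d\theta)$, which gives the bound on $N$.

(b) The choice $h=w_ke_k$ in \eqref{eq:inv} gives $w^\top R^{-1}w\ge w_k^2$. Equality holds exactly when this $h$ is a maximizer, that is, when $Rh=w$.
\end{proof}

\section{Proofs of Section \ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Sufficiency follows from Lemma~\ref{lem:dual}(b) and its proof. For necessity, put $R=\Sigma_K(q)\in\cR_K$. Since $w^\top R^{-1}w\ge V(w)>0$, we must have $p=1/2$, and $R$ must minimize the loss over $\cR_K$.

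The law $p_0$ of $x_0$ under the symmetric chain is positive on $\{\pm1\}^K$. For all sufficiently small $u\in\R^{K-1}$, the function
\[
p_0(x)+2^{-K}\sum_{i<j}u_{j-i}x_ix_j
\]
is therefore a distribution, and it is balanced. Its autocorrelation at lag $d$ is $q^d+u_d$. So the derivative of the loss in each $u_d$ vanishes at $u=0$. With $h=R^{-1}w\neq0$, this says that $\sum_ih_ih_{i+d}=0$ for $1\le d<K$. If $h$ had two nonzero entries, we could take $d$ to be the distance between its first and last nonzero entries, and the sum would have exactly one nonzero term. Hence $h$ is a multiple of some $e_k$, and $w=Rh$ has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The two problems are equivalent by Lemma~\ref{lem:dual}(b). We reduce from membership in the cut polytope, which is NP-complete \citep{Pit,DL}: given rationals $y_{uv}=y_{vu}$ for distinct $u,v\in\{0,\dots,n-1\}$, decide whether some random $\xi\in\{\pm1\}^n$ has $\E\xi_u\xi_v=y_{uv}$.

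\emph{Construction.} Number the pairs $(u,\varepsilon)$, $\varepsilon=\pm1$, by $i=1,\dots,2n$. With $Q=12n^2+1$, set
\[
p_i=p_{u,\varepsilon}=u+3n(i+Qi^2+Q^2i^3).
\]
Then $p_{u,\varepsilon}\equiv u\pmod n$. A sum $p_i+p_j+p_k$ determines the first three power sums of $i,j,k$, and hence the multiset $\{i,j,k\}$. In particular, the differences $p_i-p_j$ with $i\ne j$ are distinct. Let $M=nL$ be the least multiple of $n$ exceeding $6\max_ip_i$, and let $K=2M$.

For $\xi\in\{\pm1\}^n$, define a sequence $s^\xi$ of period $2M$ as follows. For $t\equiv u\pmod n$, let $s_t^\xi=1$ if $(t-p_{u,\xi_u})\bmod 2M<M$, and let $s^\xi_t=-1$ otherwise. Each product $s_t^\xi s_{t+d}^\xi$ involves at most two coordinates of $\xi$. The average of the lag-$d$ autocorrelations of $s^\xi$ and $s^{-\xi}$ is thus an affine function of the products $\xi_u\xi_v$. This affine function is unique, because $1$ and these products are linearly independent. Let $r_d$ be its value at $y$. The list $(r_d)_{d<K}$ is computable in polynomial time.

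If $y$ lies in the cut polytope, a mixture of the randomly shifted sequences $s^{\pm\xi}$ realizes $r$. For the converse, suppose that a stationary sign process $S$ realizes $r$.

\emph{Step 1: the switch points.} We have $r_M=-1$ and $r_n=1-2/L$, since this holds for every $s^\xi$. So $S_{t+M}=-S_t$ almost surely. Along each residue class modulo $n$, the process then changes sign at least once in any $L$ steps. The expected number of such changes is $L(1-r_n)/2=1$, so there is exactly one. Hence
\[
U=\{t\in\Z/2M\Z:\ S_t=1,\ S_{t-n}=-1\}
\]
has exactly one point in each class modulo $n$, and $D_t:=(S_t-S_{t-n})/2=1_U(t)-1_U(t+M)$. Let $A(d)$ count the ordered pairs in $U$ with difference $d$ modulo $2M$. Summing $D_tD_{t+d}$ over a period and taking expectations gives, for $|d|<M$,
\begin{equation}\label{eq:count}
\E\{A(d)-A(d+M)\}=\frac M4\,(2r_{|d|}-r_{|d-n|}-r_{|d+n|}).
\end{equation}

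\emph{Step 2: their differences.} Let $\cD$ consist of the differences $d=p_{u,\varepsilon}-p_{v,\varepsilon'}$ with $u\ne v$. For $s^\xi$ we have $U=\{p_{u,\xi_u}\}_u$, so $A(d+M)=0$ and $A(d)=1\{\xi_u=\varepsilon,\xi_v=\varepsilon'\}$. Apply \eqref{eq:count} to $s^\xi$ and $s^{-\xi}$, average, and substitute $y$. We find that $S$ satisfies
\begin{equation}\label{eq:marg}
\E\{A(d)-A(d+M)\}=(1+\varepsilon\varepsilon'y_{uv})/4 .
\end{equation}
The right side sums over $\cD$ to $n(n-1)$, which is the number of ordered pairs of distinct points of $U$. Almost surely, then, every nonzero difference of points of $U$ lies in $\cD$, and $A(d+M)=0$ for all $d\in\cD$.

\emph{Step 3: recovering $\xi$.} Fix $t_0\in U$. Every other point of $U$ equals $t_0+p_i-p_j$ for a unique pair $(i,j)$ with $i\ne j$. For two such pairs $(i,j)$ and $(i',j')$, Step 2 gives $p_i-p_j-p_{i'}+p_{j'}\equiv p_k-p_l\pmod{2M}$ for some $k,l$. By the choice of $M$, this is an equality of integers. So $\{i,j',l\}=\{j,i',k\}$ as multisets. If $i\ne i'$ and $j\ne j'$, both $i$ and $j'$ would have to be matched with the single entry $k$, which is impossible.

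Any two pairs thus share their first or their second coordinate. It follows that all pairs share the first, or all share the second. Hence $U$ is a translate of a set of $n$ of the points $p_i$, or of its negative. These $n$ points lie in distinct classes modulo $n$, so they equal $\{p_{u,\xi_u}\}_u$ for some random $\xi$. Translation and negation do not change $A$. Now \eqref{eq:marg} reads $\Pr(\xi_u=\varepsilon,\xi_v=\varepsilon')=(1+\varepsilon\varepsilon'y_{uv})/4$, and so $\E\xi_u\xi_v=y_{uv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Equation~\eqref{eq:square} writes $R_\nu$ as a sum of positive semidefinite matrices. The term $j=1$ is $(8/\pi^2)R$. This proves the inequalities.

For sharpness, take $w_k=\cos(k-1)$. This is the first column of $(\cos(i-j))\in\cT_K$, so $V^\circ(w)\le1$. For any stationary sign process, let $X_t=\sum_{k=0}^{K-1}e^{\ii k}S_{t-k}$. Then $|X_{t+1}-e^{\ii}X_t|\le2$ and $|X_t|\le K$. Stationarity gives $|1-e^{2\ii}|\,|\E X_0^2|\le4K$. Moreover,
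\[
|X_0|\le\max_\varphi\sum_{k=0}^{K-1}|\cos(k+\varphi)|=\Bigl(\frac2\pi+o(1)\Bigr)K,
\]
because averages of a continuous function along an irrational rotation converge uniformly in the starting point. Thus, uniformly over $R\in\cR_K$,
\[
w^\top Rw=\E(\operatorname{Re}X_0)^2=\tfrac12\E|X_0|^2+\tfrac12\operatorname{Re}\E X_0^2\le\Bigl(\frac2{\pi^2}+o(1)\Bigr)K^2 .
\]
Since $w^\top w=K/2+O(1)$, Lemma~\ref{lem:dual}(a) with $h=w$ gives $V(w)\ge\pi^2/8-o(1)$.
\end{proof}

\section{Proofs of Section \ref{sec:cum}}

We use Wallis' inequalities \citep{Kaz},
\[
\frac1{\pi(i+1/2)}\le a_i^2\le\frac1{\pi(i+1/4)}\qquad(i\ge1).
\]
By convexity of $x\mapsto1/(x+1/4)$, they imply that for integers $1\le u\le v$,
\begin{equation}\label{eq:wallis}
G_v-G_u\le\frac1\pi\log\frac{v-1/4}{u-1/4},\qquad\text{and hence}\qquad G_v\le1.1+\frac1\pi\log v .
\end{equation}

\subsection{Existence of the Landau Design}

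Fix $m$, and define
\[
f(\theta)=|P_m(e^{\ii\theta})|^2,\qquad f_j(\theta)=\sum_{d\in\Z}c_{jd}e^{\ii d\theta},\qquad\text{so that}\qquad g_m=\sum_{j\text{ odd}}\frac{\mu(j)}{j^2}f_j .
\]
Let $\bar a_i=a_i1\{i<m\}$. Grouping the terms of $c_{jd}=\sum_i\bar a_i\bar a_{i+j|d|}$ by the residue of $i$ modulo $j$ gives
\begin{equation}\label{eq:poly}
f_j(\theta)=\sum_{r=0}^{j-1}\Bigl|\sum_{k\ge0}\bar a_{r+jk}e^{\ii k\theta}\Bigr|^2\ge0 .
\end{equation}
Let $J=\{j\text{ odd}:\mu(j)=-1\}=\{3,5,7,11,\dots\}$. By \eqref{eq:poly},
\[
g_m\ge f-F,\qquad\text{where}\qquad F=\sum_{j\in J}\frac{f_j}{j^2}.
\]
The next lemma bounds $f$ from below and gives two upper bounds on $f_j$, one for low and one for high frequencies.

\begin{lemma}\label{lem:bounds}
Let $b=1/(\pi ma_m)$ and $s=2\sin(\theta/2)$ for $\theta\in(0,\pi]$.
\begin{enumerate}
\item[(a)] $\sqrt{sf(\theta)}\ge1-b/\sqrt s$.
\item[(b)] $f_j(\theta)\le4/(\pi^2b^2j)+(1-1/j)G_m$. If $j\ge m$, then $f_j\equiv G_m$.
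\item[(c)] $sf_j(\theta)\le2G_j$ for all $j\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=e^{\ii\theta}$, so that $|1-z|=s$.

(a) The $a_i$ are the moments of the arcsine law $\omega(dt)=dt/(\pi\sqrt{t(1-t)})$ on $(0,1)$. Hence
\[
P_m(z)=\int\frac{1-t^mz^m}{1-tz}\,\omega(dt)=(1-z)^{-1/2}-z^m\int\frac{t^m}{1-tz}\,\omega(dt).
\]
We have $|1-tz|^2=(1-t)^2+ts^2\ge ts^2$. So the last integral has modulus at most
\[
\frac1s\int t^{m-1/2}\,\omega(dt)=\frac{\Gamma(m)}{s\sqrt\pi\,\Gamma(m+1/2)}=\frac bs .
\]
Thus $|P_m(z)|\ge s^{-1/2}-b/s$.

(b) The sequence $(c_d)_{d\ge0}$ is nonnegative and nonincreasing. Therefore
\[
f_j(\theta)\le c_0+2\sum_{d\ge1}c_{jd}\le c_0+\frac2j\sum_{d\ge1}c_d=c_0+\frac{f(0)-c_0}{j}.
\]
Here $c_0=G_m$ and $f(0)=(\sum_{i<m}a_i)^2=(2ma_m)^2=4/(\pi^2b^2)$. If $j\ge m$, only the term $d=0$ of $f_j$ is nonzero.

(c) Let $y=2/s$ and $v_k=\min(k+1,y)-\min(k,y)\ge0$. Note that $|1+z+\dots+z^{l-1}|\le\min(l,y)$. For a nonincreasing, finitely supported sequence $u_k\ge0$, summation by parts gives
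\[
\Bigl|\sum_ku_kz^k\Bigr|\le\sum_{l\ge1}(u_{l-1}-u_l)\min(l,y)=\sum_kv_ku_k .
\]
Apply this in \eqref{eq:poly}, bound $\bar a_i$ by $a_i$, and use Minkowski's inequality. With $G_0=0$, we obtain
\begin{equation}\label{eq:mink}
\sqrt{f_j(\theta)}\le\sum_{k\ge0}v_k\sqrt{G_{j(k+1)}-G_{jk}} .
\end{equation}
We claim that
\begin{equation}\label{eq:incr}
G_{j(k+1)}-G_{jk}\le G_j(\sqrt{k+1}-\sqrt k)^2\qquad(j\ge3,\ k\ge0).
\end{equation}
For $k=0$ this is an equality. For $k\ge1$, \eqref{eq:wallis} bounds the left side by $\pi^{-1}\log\frac{k+11/12}{k-1/12}$, while $G_j\ge G_3=89/64$. For $k=1$,
\[
\pi^{-1}\log(23/11)<0.235<0.238<G_3(\sqrt2-1)^2 .
\]
For $k\ge2$, use $\log(x/x')\le(x-x')/\sqrt{xx'}$ for $x\ge x'>0$, together with $(k+\frac{11}{12})(k-\frac1{12})\ge(k+\frac13)^2$. The left side of \eqref{eq:incr} is then at most
\[
\frac1{\pi(k+1/3)}\le\frac{30}{7\pi}\cdot\frac1{4k+2}\le G_3(\sqrt{k+1}-\sqrt k)^2 .
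\]
This proves \eqref{eq:incr}.

Finally, $\sum_kv_k(\sqrt{k+1}-\sqrt k)$ is the value at $y$ of the piecewise linear interpolant of the square root at the integers. By concavity it is at most $\sqrt y$. So \eqref{eq:mink} gives $f_j(\theta)\le yG_j$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $m\ge4$. With $b$ and $s$ as above,
\[
b^2G_m<0.127,\qquad b^2\sum_{j\in J\setminus\{3\}}\frac{f_j(\theta)}{j^2}<0.0126,\qquad sF(\theta)<0.65 .
\]
\end{lemma}

\begin{proof}
Euler products give $\sum_{j\text{ odd}}\mu(j)j^{-2}=8/\pi^2$ and $\sum_{j\text{ odd}}\mu(j)^2j^{-2}=12/\pi^2$. So $\sum_{j\in J}j^{-2}=2/\pi^2$. Consequently,
\[
\sigma_2:=\sum_{j\in J\setminus\{3\}}j^{-2}<0.0916,\qquad\sum_{j\in J,\,j\ge11}j^{-2}<0.0312,
\]
\[
\sigma_3:=\sum_{j\in J\setminus\{3\}}j^{-3}<\frac1{125}+\frac1{343}+\frac{0.0312}{11}<0.0138 .
\]

Let $\kappa_m=b^2G_m$. When $m$ increases by one, $b$ is multiplied by $2m/(2m+1)$, and $G_m$ is multiplied by at most $1+a_m^2\le1+1/m$. So $\kappa_m$ is decreasing. From $4a_4=35/32$ and $G_4=381/256$ we get $\kappa_4<0.127$, which is the first claim. From $6a_6=693/512$ and $G_6<1.624$ we get $\kappa_6<0.09$.

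For the second claim, use Lemma~\ref{lem:bounds}(b). If $m\in\{4,5\}$, the quantity equals $\kappa_m\sigma_2<0.0117$. If $m\ge6$, it is at most
\[
\frac4{\pi^2}\sigma_3+0.09(\sigma_2-\sigma_3)<0.09\cdot0.0916+0.3153\cdot0.0138<0.0126 .
\]

For the third claim, Lemma~\ref{lem:bounds}(c) gives $sF\le2\sum_{j\in J}G_j/j^2$. Since $G_3<1.391$, $G_5<1.564$ and $G_7<1.675$, the terms $j=3,5,7$ sum to less than $0.2514$. By \eqref{eq:wallis}, $G_j\le2.06+\pi^{-1}\log_+(j/20)$. The function $t^{-2}\log_+(t/20)$ is unimodal, with integral $1/20$ and maximum $1/(800e)$. Its sum over the odd integers is therefore at most $1/40+1/(800e)<0.0255$. Altogether,
\[
\sum_{j\in J}\frac{G_j}{j^2}<0.2514+2.06\cdot0.0312+\frac{0.0255}{\pi}<0.325 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We first show that $g_m\ge0$. For $m\le3$, every $f_j$ with $j\ge3$ equals $G_m$. So $g_m=f-(1-8/\pi^2)G_m\ge f-0.19\,G_m$. For $m=1,2,3$, the minimum of $f$ is $1$, $1/4$, $125/384$, and $G_m$ is $1$, $5/4$, $89/64$. In each case $g_m>0$.

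Now let $m\ge4$. By continuity of $g_m$, it suffices to show that $f\ge F$ on $(0,\pi]$. Put $\lambda=s/b^2$ and $\psi(\lambda)=(1-\lambda^{-1/2})^2$. For $\lambda\ge1$, Lemma~\ref{lem:bounds}(a) gives $sf\ge\psi(\lambda)$. The function $\psi$ is increasing and concave on $[16/9,\infty)$, with $\psi(\pi^2)>0.464$ and $\psi(27)>0.652$.

\emph{Case 1: $\lambda\ge27$.} By Lemma~\ref{lem:const}, $sf>0.652>sF$.

\emph{Case 2: $\pi^2\le\lambda\le27$.} Use Lemma~\ref{lem:bounds}(c) for $j=3$ and Lemma~\ref{lem:const} for the other terms. This gives
\[
sF\le2G_3/9+0.0126\lambda\le0.31+0.0126\lambda .
\]
The right side is below $0.435$ at $\lambda=\pi^2$ and below $0.651$ at $\lambda=27$. By concavity, it lies below $\psi$ on the whole interval.

\emph{Case 3: $\lambda\le\pi^2$.} Wallis' inequality and $\sin x\ge x-x^3/6$ give
\[
\pi^2b^2\le\frac{\pi(m+1/2)}{m^2}\le\frac{\pi}{m-1/2}\le2\sin\frac{\pi}{2(m-1)} .
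\]
The last step uses $24(m-1)^2\ge\pi^2(2m-1)$. So $\lambda=\pi^2$ at some $\theta_0\le\pi/(m-1)$, and the present case is $\theta\le\theta_0$. The function $f$ is a cosine polynomial of degree $m-1$ with nonnegative coefficients, so it decreases on $[0,\pi/(m-1)]$. Hence
\[
b^2f(\theta)\ge b^2f(\theta_0)\ge\psi(\pi^2)/\pi^2>0.047 .
\]
On the other hand, Lemma~\ref{lem:bounds}(b) for $j=3$ and Lemma~\ref{lem:const} give
\[
b^2F(\theta)\le\frac19\Bigl(\frac4{3\pi^2}+\frac23\cdot0.127\Bigr)+0.0126<0.038 .
\]

Thus $g_m\ge0$ for all $m$. The measure $\nu(d\theta)=\pi g_m(\theta)\,d\theta/(8G_m)$ satisfies
\[
\int_0^\pi\cos(d\theta)\,\nu(d\theta)=\frac{\pi^2}{8G_m}\sum_{j\text{ odd}}\frac{\mu(j)}{j^2}c_{jd}.
\]
At $d=0$ this equals one, so $\nu$ is a distribution. Substituting into \eqref{eq:square} gives the absolutely convergent sum
\[
\E S_0S_d=\frac1{G_m}\sum_{i,j\text{ odd}}\frac{\mu(j)c_{ijd}}{(ij)^2}=\frac1{G_m}\sum_{n\text{ odd}}\frac{c_{nd}}{n^2}\sum_{j\mid n}\mu(j)=\frac{c_d}{G_m}.\qedhere
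\]
\end{proof}

\subsection{Analysis of Targeted and Robust Design Optimization}

For $h\in\R^K$, write $H(z)=\sum_{k=1}^Kh_kz^{k-1}$. Let $[z^i]$ extract a Taylor coefficient, and let $\|\cdot\|_2$ be the $L^2$ norm for normalized measure on the unit circle.

\begin{proof}[Proof of Theorem~\ref{thm:cum}]
(a) By Theorem~\ref{thm:exist}, the matrix $R$ of the Landau design satisfies $h^\top Rh=\|HP_m\|_2^2/G_m$. For $k\le m$, the product $P_mP_k$ agrees with $1/(1-z)$ up to degree $k-1$. By Cauchy--Schwarz,
\[
\bigl(w^{(k)\top}h\bigr)^2=\bigl([z^{k-1}]\,HP_mP_k\bigr)^2\le\|HP_m\|_2^2\,\|P_k\|_2^2=G_kG_m\,h^\top Rh .
\]
The claim follows from \eqref{eq:inv}.

(b) The upper bound is the case $k=m$ of (a). For the lower bound, write
\[
(1-z)P_m(z)=1-\sum_{i=1}^{m-1}(a_{i-1}-a_i)z^i-a_{m-1}z^m .
\]
The subtracted coefficients are positive and sum to one. So the right side vanishes in the closed unit disc only at $z=1$, and $P_m(1)>0$. Landau's function
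\[
B(z)=\frac{z^{m-1}P_m(1/z)}{P_m(z)}=\sum_{i\ge0}B_iz^i
\]
is therefore analytic on the closed disc, and it has modulus one on the circle. It satisfies
\[
\sum_{i<m}B_i=[z^{m-1}]\,BP_m^2=[z^{m-1}]\,z^{m-1}P_m(1/z)P_m(z)=G_m .
\]
Take $h_{i+1}=(1-i/K)B_i$ for $0\le i<K$. Then $H$ is a Fej\'er mean of $B$, so $|H|\le1$ on the circle and $N(h)\le1$. For the same reason, $\sum_{i<m}(1-i/m)B_i\ge-1$. By Lemma~\ref{lem:dual}(a) and $G_m\ge1$,
\[
\sqrt{V_K(w^{(m)})}\ge w^{(m)\top}h=\Bigl(1-\frac mK\Bigr)G_m+\frac mK\sum_{i<m}\Bigl(1-\frac im\Bigr)B_i\ge\Bigl(1-\frac{2m}K\Bigr)G_m .
\]

(c) The vector $\mathbf 1-w^{(m)}$ is $w^{(K-m)}$ with its coordinates reversed. Reversal fixes every symmetric Toeplitz matrix, so it preserves $V$. Since $\sqrt V$ is a norm and $V(\mathbf 1)=1$, part (b) gives
\[
\sqrt{V_K(w^{(m)})}\le\min\{G_m,\,1+G_{K-m}\}\le1+G_n .
\]
The upper bound now follows from \eqref{eq:wallis}.

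For the lower bound, set
\[
h_{m+1-j}=-h_{m+j}=\frac2\pi\Bigl(\frac1{2j-1}-\frac1{2n}\Bigr),\qquad j=1,\dots,n,
\]
and let the other entries of $h$ be zero. Then
\[
|H(e^{2\ii\varphi})|=\Bigl|\frac4\pi\sum_{j=1}^n\Bigl(1-\frac{2j-1}{2n}\Bigr)\frac{\sin((2j-1)\varphi)}{2j-1}\Bigr|\le1,
\]
because the sum is a Fej\'er mean of $\sgn\sin\varphi$. By Lemma~\ref{lem:dual}(a),
\[
\sqrt{V_K(w^{(m)})}\ge\frac2\pi\Bigl(\sum_{j=1}^n\frac1{2j-1}-\frac12\Bigr)\ge\frac1\pi\sum_{j=1}^n\frac1j\ge\frac1\pi\log n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
The upper bounds follow from Theorem~\ref{thm:cum}(a), $G_k\le G_m$ and \eqref{eq:wallis}. For the lower bounds, note that $V_K(\cW_m)\ge V_K(w^{(k)})$ for every $k\le m$. Apply Theorem~\ref{thm:cum}(b) with $k=m$. Then apply Theorem~\ref{thm:cum}(c) with $k=\lfloor m/2\rfloor$, for which $\min\{k,K-k\}=k$.
\end{proof}

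\end{document}
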